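# A short proof of the factor-2 approximation for vertex cover in hierarchically specified graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marathe, Hunt and Ravi showed that minimum vertex cover can be approximated within a factor of 2 in time polynomial in the size of a hierarchical specification, although the specified graph may be exponentially large. We give a short proof. We run the ordinary greedy matching algorithm on the specification itself, and clone a shared cell whenever we need to write in just one copy of it. No matching theory is needed, and the running time drops from O(N^{3.5}) to O(N³).

## 1. Introduction

A hierarchical specification builds a graph from cells, each of which may contain many copies of earlier cells. A specification with N vertices can describe a graph with 2^{Ω(N)} vertices, and minimum vertex cover is PSPACE-hard for such inputs [LW].

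**Previous results.** The main theorem of Marathe, Hunt and Ravi [MHR, Theorem 3.7] gives a factor-2 approximation for this problem on arbitrary specifications. Their algorithm implicitly finds a maximal matching, in time O(N^{3.5}). It computes the size of the cover and a hierarchical description of it, supports membership queries and listing, and also approximates minimum maximal matching (Theorems 3.8 and 3.9, Corollary 3.10).

Their method is called *approximate burning*. In each cell it computes a maximum bipartite matching between the pins and the vertices still unmatched, and discards the vertices this matching misses. The difficulty is to show that discarding them never leaves an edge uncovered. This takes an augmenting-path argument, an induction on "private partners", and a case analysis nested four deep (Lemmas 3.2–3.6).

I know of no other proof for arbitrary specifications. The later partial-expansion method [MHSR] requires level-restricted specifications, in which each edge spans a bounded number of levels.

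**What is new.** We prove the theorem and all the companion statements above without discarding anything. Our algorithm is an execution of the greedy algorithm on the expanded graph, so the usual correctness argument applies. It takes at most N turns, and each turn clones at most one chain of cells.

The ingredients are standard. Vertex cover via maximal matching is due to Gavril (see [GJ]). Bottom-up processing of cells goes back to Lengauer and his coauthors (see [Le]). Cloning a chain is the *path copying* of persistent data structures (see [ST]), which is also used to update grammar-compressed trees [BHJM]. The contribution is the observation that these alone prove the theorem.

Section 3 contains the whole proof. For completeness, Section 4 derives the three other approximation guarantees of [MHR]. The inapproximability results in Section 7 of that paper are independent and are not treated here.

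## 2. Definitions and statement

A *specification* is a sequence of nonempty *cells* G₁, …, Gₙ. A cell consists of:

- a simple graph, whose vertices are called *terminals* and are divided into *pins* and *explicit vertices*;
- a list of *calls*, also known as nonterminals. A call in Gᵢ names a cell Gⱼ with j < i, and attaches the pins of Gⱼ to distinct terminals of Gᵢ.

The *expansion* E(H) of a cell H is obtained by replacing each call with a fresh copy of the expansion of the called cell. Each pin of that copy is identified with the terminal to which it is attached. Expansions have no loops. The vertices of E(H) other than the pins of H are *interior*. The specified graph is G = E(Gₙ), and we regard any pins of Gₙ as explicit.

Let N be the total number of terminals and calls, and M the total number of edges and attachments. Then n ≤ N and M ≤ N². A specification is *simple* if no cell has an edge between two of its pins.

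An interior vertex of E(H) is named by its *address*: the sequence of calls leading to the cell in which it is explicit, followed by its name there. An *occurrence* of Gᵢ is a sequence α of calls leading from Gₙ to Gᵢ. It determines a copy of E(Gᵢ) in G, in which the interior vertex w has address αw.

**Theorem.** Given a specification of G, one can compute in time O(N³) a representation of a maximal matching F of G. For simple specifications the time is O(N(N+M)).

The set C of endpoints of F is a vertex cover of at most twice the minimum size, and F is at most twice as large as a minimum maximal matching. Within the same time bound one obtains:

1. **Size:** the numbers |F| and |C|.
2. **Query:** a structure that decides in O(n) time whether the vertex with a given address is in C.
3. **Construction:** a hierarchical specification of C with O(N) vertices and calls.
4. **Output:** a procedure that lists C in O(|C|+1) steps and O(N) working space.

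In items 3 and 4, as in [MHR], a name stored or printed counts as one item. The other bounds hold on a RAM with O(log N)-bit words.

## 3. Proof

### Preparation

First make the specification simple. For j = 1, …, n−1 in order, delete each edge between two pins of Gⱼ. For every call to Gⱼ, insert that edge between the two corresponding terminals of the caller, unless it is already there. This changes neither N nor adjacency in G. It costs O(N²) per call, so O(N³) in total. Now every edge has an end that is explicit in the cell where the edge is written. Hence no edge of any E(H) joins two pins of H.

We will *mark* explicit vertices of cells, and expansions inherit the marks. Initially nothing is marked. Call a terminal x of H *live* if it has an unmarked interior neighbour in E(H). An edge at x lies either in H or in the expansion of a call, where it does not join two pins. Therefore:

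> (∗) x is live if and only if it is adjacent in H to an unmarked explicit vertex, or a live pin of a called cell is attached to it.

Each cell stores one bit per terminal, saying whether that terminal is live. To *refresh* H is to recompute its bits by (∗). To *clone* H is to make a new cell with the same index, terminals, edges, calls, marks and bits. The cells that H calls are not duplicated. Both operations take time linear in the size of H. Redirecting a call to a clone of its target changes no expansion, address or mark.

### The algorithm

```
for i = 1, ..., n:
    A_i := empty set;  refresh G_i
    for each explicit vertex v of G_i:           // v's turn
        if v is unmarked and live:
            mark v
            add the edge {v, Take(G_i, v)} to A_i

Take(H, x):                                      // x is live in H
    if x is adjacent in H to an unmarked explicit vertex u:
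        mark u;  w := u
    else:
        pick a call c of H that attaches a live pin p to x
        redirect c to a new clone H' of its target
        w := c followed by Take(H', p)
    refresh H;  return w
```

Suppose x is live and the bits of the cells below H are correct. Then:

> Take(H, x) marks exactly one vertex of E(H), a previously unmarked interior neighbour of x, and returns its address. It alters no existing cell except H, and leaves correct bits in H and in the new clones.

This follows by induction on the index of H. The first branch is immediate. In the second, c exists by (∗), and c is the only call to H′. So the one neighbour of p that gets marked in E(H′) is exactly one neighbour of x in E(H).

Consequently, stage i alters only Gᵢ and new clones, and all bits are correct when they are read. Note that v is still live after being marked, since there are no loops.

Define

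F = { {αv, αw} : 1 ≤ i ≤ n, α is an occurrence of Gᵢ in the input, {v, w} ∈ Aᵢ }.

### F is a matching

During stage i the cells Gᵢ₊₁, …, Gₙ are still untouched, so every occurrence of Gᵢ still leads to Gᵢ itself. A turn that adds {v, w} to Aᵢ therefore marks in G exactly the vertices αv and αw, for all occurrences α of Gᵢ. These vertices were all unmarked before. They are also distinct, since they have distinct addresses.

Thus each turn adds disjoint edges between previously unmarked vertices and marks their ends. So F is a matching, and C is the final set of marked vertices.

### F is maximal

Given an edge of G, take the longest call sequence α with which both of its ends' addresses begin. Say α is an occurrence of Gᵢ. The edge is {αv, αw}, where v and w are adjacent interior vertices of E(Gᵢ).

By the choice of α, the vertices v and w are not interior to the same call. Vertices interior to different calls are never adjacent. So one of them, say v, is explicit in Gᵢ. After v's turn, either v is marked, or v is not live and hence w is marked. Marks are never removed, so the edge meets C.

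### The factor 2

We have just shown that C is a vertex cover. Every vertex cover contains an end of each edge of F, so it has at least |F| = |C|/2 vertices. In particular, the endpoints of any maximal matching F′ form a vertex cover, so |F| ≤ 2|F′|.

### Running time

There are at most N turns. The cells visited in one turn have strictly decreasing indices, and a cell of index j has the size of Gⱼ. So a turn costs O(N+M), and the total is O(N(N+M)) = O(N³).

### Reading off the answer

1. **Size.** Let tᵢ = |Aᵢ| + Σ tⱼ, with one term for each call of Gᵢ, where j is the index of the called cell. Then |F| = tₙ and |C| = 2tₙ. An address is determined by the set of its entries, so tᵢ ≤ 2^N. The O(N) additions therefore take O(N²) time.

2. **Query.** Follow the address through the final specification, clones included, and read the mark.

3. **Construction.** Let the cell Kᵢ have as vertices the ends of the edges in Aᵢ, named by their addresses. Let it call Kⱼ wherever Gᵢ originally called Gⱼ. A vertex named w in occurrence α stands for αw. By the definition of F, the cells K₁, …, Kₙ generate each vertex of C exactly once. They have at most 2N vertices and N calls.

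4. **Output.** Traverse the calls from Kₙ depth first, with a stack of depth at most n, and print the vertices. To avoid idle steps, do two things in advance. First, delete all calls to cells with tⱼ = 0. Then, working bottom-up, bypass each called cell that has no vertices and only one remaining call, concatenating the call names. Every non-root node of the traversal now prints a vertex or has at least two children. So there are O(|C|+1) nodes.

This proves the theorem. ∎

## 4. The other guarantees of [MHR]

The remaining three rows of Table 1 in [MHR] need no cloning, because all copies of an explicit vertex can be given the same label, 0 or 1. The algorithms below are essentially those of [MHR], presented together. Each takes a number of arithmetic operations linear in the length of the specification, once a graph specification has been made simple. Queries, construction and output work as above. All weights are nonnegative.

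For the two graph problems, make the specification simple, now adding the weights when two edges merge. Label the explicit vertices of G₁, then those of G₂, and so on. For a terminal x of Gᵢ and b ∈ {0, 1}, let s_b(x) be the total weight of the edges of E(Gᵢ) from x to interior vertices already labelled b.

At the start of stage i, s_b(x) is the sum of the final values s_b(p) over the pins p attached to x, counted once per call. When v receives label b, add the weight of each edge vx of Gᵢ to s_b(x).

The copies of v in G are pairwise nonadjacent. In any occurrence of Gᵢ, the pins are explicit vertices of later cells and so are still unlabelled. Hence, when v is labelled, s₀(v) and s₁(v) account for exactly the edges from each copy of v to previously labelled vertices of G.

**Weighted max cut, factor 2.** Give v a label b that minimises s_b(v). Charge each edge to the end that is labelled later. At least half of the weight charged to each vertex is cut, so at least half of the total weight is cut.

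**Independent set with maximum degree B ≥ 1, factor B.** Use unit weights, and give v label 1 exactly when s₁(v) = 0. The vertices labelled 1 form a maximal independent set I. The closed neighbourhoods of its members cover G, and each contains at most B vertices of any independent set. So the optimum is at most B|I|.

The weight of the cut and the size of I are computed by the same recurrence as tᵢ, with |Aᵢ| replaced by the contribution of the explicit vertices of Gᵢ.

**Weighted MAX 3SAT, factor 2.** Here terminals are variables, and cells contain clauses instead of edges. Let s_b(x) be the weight of the clauses of E(Gᵢ) whose first literal is made true by setting x = b. This is the weight of such clauses written in Gᵢ, plus the sum of s_b(p) over the pins attached to x. Give each explicit variable v a value b that maximises s_b(v). Group the clauses of the expanded formula by their first variable. At least half of the weight of each group is satisfied, and hence at least half of the total weight.
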